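\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,bm,slashed}

\begin{document}

\title{QCD corrections to $e^+e^-\to H+\gamma$ beyond next-to-leading order\\ at the top-quark threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The QCD corrections to the loop-induced process $e^+e^-\to H\gamma$ are known at next-to-leading order (NLO), that is, at two loops. That prediction diverges at the $t\bar t$ threshold, where future lepton colliders plan to run. We extend it into this region to all orders in $\alpha_s$. We first show that, through third order in the nonrelativistic expansion, the nonanalytic part of the amplitude is that of the top-quark vacuum polarization times a smooth factor. We then sum the leading and the subleading threshold terms in closed form, including the one-loop hard and potential corrections, and match them to the two-loop amplitude. This determines every singular term of the three-loop amplitude and the two most singular powers at each higher order. One energy-independent three-loop constant is left uncalculated. The resummed cross section is finite and has a minimum of about $0.025$~fb near the $1S$ toponium mass, roughly a quarter below the NLO value at that energy.
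\end{abstract}

\maketitle

\section{Introduction}

A central task of the next $e^+e^-$ collider will be to measure the couplings of the Higgs boson. The reaction $e^+e^-\to H\gamma$ is rare, but it is directly sensitive to the loop-induced $H\gamma\gamma$ and $HZ\gamma$ vertices. Recent studies find that FCC-ee can use it to fix the relative sign of these couplings~\cite{Herrmann,Boniotti}. This method relies on the energy dependence of the Standard Model cross section.

The leading-order (LO) cross section was obtained in Refs.~\cite{LO}. Sang, Chen, Feng, Jia and Sun~\cite{Sang} computed the next-to-leading-order (NLO) QCD corrections. Their two-loop vertex also governs $H\to Z\gamma$, where it is known analytically~\cite{HZgamma}. To our knowledge, Ref.~\cite{Sang} is still the most accurate QCD prediction for the process.

That prediction fails near $\sqrt s=2m_t$. The two-loop amplitude diverges logarithmically there, and each further Coulomb exchange brings a factor $\alpha_s/v$, where $v$ is the top-quark velocity. Sang et al.\ therefore excluded the window $\sqrt s=2m_t\pm5$~GeV and left its treatment as an open problem. The planned top-threshold scans lie in this window, and the destructive interference between the top and weak-boson loops is strongest there.

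Coulomb resummation in a loop-induced amplitude is an established idea. Melnikov, Spira and Yakovlev~\cite{MSY} used it for two-photon Higgs decays. It has been applied to $gg\to\gamma\gamma$, with matching to two loops~\cite{diphoton}, to $gg\to HH$~\cite{GMR}, and to $gg\to\gamma Z$~\cite{KKS}. For our final state, Bai, Chen and Yang~\cite{Bai} studied the toponium resonance process $e^+e^-\to\psi_t\to\gamma H$ with lowest-order annihilation amplitudes. We know of no resummed and matched amplitude for $e^+e^-\to H\gamma$.

In this Letter we derive that amplitude, one order beyond the summation of Coulomb ladders proposed in Ref.~\cite{Sang}. There are three results. Equation~(\ref{master}) reduces the threshold dynamics, through third order, to the known vacuum polarization. Equation~(\ref{matched}) is the explicit matched amplitude. Equations~(\ref{threeloop}) and (\ref{allorders}) give its singular terms at three and more loops.

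Section~\ref{sec-theory} contains the derivation. In Section~\ref{sec-results} we test it against the published two-loop values and evaluate the cross section. Section~\ref{sec-summary} summarizes the results and what remains open. Two ingredients are derived in the Appendix.

\section{Description of the threshold calculation\label{sec-theory}}

We use the conventions of Ref.~\cite{Sang}, with a massless electron and no Yukawa coupling other than that of the top quark. The cross section is
\begin{equation}\label{xsec}
\frac{d\sigma}{d\cos\theta}=\frac{s-m_H^2}{64\pi s}\sum_\pm\left(t^2|C_1^\pm|^2+u^2|C_2^\pm|^2\right).
\end{equation}
QCD corrections enter through the quark-loop $\gamma^*\gamma H$ and $Z^*\gamma H$ vertices. Charge conjugation removes the axial current at every order in $\alpha_s$. These vertices therefore contribute
\begin{equation}\label{Ctop}
C_{1,2}^\pm\Big|_{\rm top}=\frac{e}{2s}\left(1+\frac{g_e^\mp\kappa\,s}{s-M_Z^2}\right)N\,F(s),\qquad
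N=\frac{4\alpha e}{9\pi M_Ws_W},\qquad F=\sum_{n\ge0}a_s^nF^{(n)} .
\end{equation}
Here $g_f^\mp$ are the left- and right-handed $Z$ couplings, $\kappa=-(g_t^++g_t^-)/(2Q_t)$, $a_s=\alpha_s(m_t)/\pi$, and $m_t$ is the pole mass. The term $F^{(n)}$ has $n+1$ loops, and $NF^{(1)}$ is the form factor $T_{\gamma,5}$ of Ref.~\cite{Sang}. We define
\begin{equation}
z=\frac{s}{4m_t^2},\qquad r=\frac{m_H^2}{4m_t^2},\qquad \delta=1-r,\qquad w=\sqrt{1/z-1},\qquad \ell=-\ln w .
\end{equation}
Above threshold $w=-i\beta$ with $\beta=\sqrt{1-1/z}$. We count $|w|\sim\alpha_s\sim v$ at fixed $\delta>0$. Remainders in $v$ are quoted up to logarithms.

The one-loop form factor is the familiar $H\to Z\gamma$ function~\cite{oneloop},
\begin{equation}\label{F0}
F^{(0)}=\frac{3}{2(z-r)^2}\Big\{(1+z-r)\big[f(z)-f(r)\big]+2z\big[g(z)-g(r)\big]-(z-r)\Big\},
\end{equation}
with $f(x)=\arcsin^2\!\sqrt x$ and $g(x)=\sqrt{1/x-1}\,\arcsin\sqrt x$. Since $\arcsin\sqrt z=\pi/2-\arctan w$, its part odd in $w$ is
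\begin{equation}\label{F0odd}
F^{(0)}_{\rm odd}=-K_0\,w\left[1+\frac{4+r}{3\delta}w^2+O(w^4)\right],\qquad K_0=\frac{3\pi}{2\delta}.
\end{equation}

Let $P(s)$ be the correlator of two top-quark vector currents, normalized so that ${\rm Im}\,P^{(0)}=\beta(1-\beta^2/3)$. Our first result is
\begin{equation}\label{master}
F(s)=A(s)+K(s)\,P(s)+O(v^5),
\end{equation}
where $A$ and $K$ are power series in $a_s$ and $w^2$, free of threshold singularities. The nonanalytic part of $P$ starts at $O(v)$, so the relation includes three orders of corrections to it. We derive it with the threshold expansion~\cite{BS} and nonrelativistic QCD (NRQCD)~\cite{BBL}.

We start with the momentum regions. The region in which all loop momenta are hard gives a Taylor series in $E=\sqrt s-2m_t$. Nonanalytic terms require a nearly on-shell $t\bar t$ pair that carries the total momentum. The photon and the Higgs boson each have three-momentum $\delta\,m_t$. Once either is emitted, the top quark is off shell by $-2\delta\,m_t^2$, and for $m_H<2m_t$ no second on-shell pair can form. The transition $t\bar t\to H\gamma$ is therefore local on the scale of the pair.

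Massless lines collinear to the photon do not change this conclusion at our accuracy. They give scaleless integrals unless they exchange momentum with the soft sector. By Furry's theorem they reach the photon through a quark loop with at least three gluons, which costs $\alpha_s^3$. They also form a colour singlet, so their leading coupling to soft gluons cancels, which costs at least one more power of $v$.

The nonanalytic part of $F$ is thus a sum of two-point functions of local NRQCD operators at zero total three-momentum. One operator comes from the current and the other from the annihilation. Both must have $J^{PC}=1^{--}$. Through dimension five, and apart from total time derivatives, the operators are
\begin{equation}\label{ops}
\mathcal O^i=\chi^\dagger\sigma^i\psi,\qquad
\chi^\dagger\sigma^i\bm D^2\psi,\qquad
\chi^\dagger\sigma^jD^{(i}D^{j)}\psi,\qquad
\chi^\dagger g_sB^i\psi ,
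\end{equation}
where $(ij)$ denotes the symmetric traceless part. A total time derivative gives a factor $E$. The equation of motion reduces the second operator to $-m_tE\,\mathcal O^i$~\cite{GK}, up to higher orders and contact terms that are polynomial in $E$.

The last two operators in (\ref{ops}) can be dropped. The leading NRQCD Lagrangian conserves the heavy-quark spin $S$, and hence also the remaining angular momentum $J'$. The operator $\mathcal O^i$ has $(S,J')=(1,0)$, whereas these two have $(1,2)$ and $(0,1)$. They connect to $\mathcal O^i$ only through a spin-dependent gluon exchange. This costs a factor $\alpha_sv$ on top of the $v^2$ from their dimension, so they enter at relative order $v^4$. Operators of higher dimension enter no earlier. Parity forbids three spatial derivatives, and a dimension-six operator with a field strength or light quarks costs at least $\alpha_sv^3$.

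The same operator analysis applies to $P$. Let $2N_c\,m_t^2\,\mathcal G/(4\pi)$ be the full NRQCD two-point function of $\mathcal O^i$, for fixed $i$. Up to $O(v^5)$ we have
\begin{equation}\label{fact}
F=A_F+K_0\left(c_H+d_H\frac{E}{m_t}\right)\left(c_v+d_v\frac{E}{m_t}\right)\mathcal G,\qquad
P=A_P+\left(c_v+d_v\frac{E}{m_t}\right)^2\mathcal G ,
\end{equation}
with hard coefficients $c_{H,v}$, $d_{H,v}$ and analytic functions $A_{F,P}$. Eliminating $\mathcal G$ gives (\ref{master}), with
\[
K=K_0\,\frac{c_H+d_HE/m_t}{c_v+d_vE/m_t},\qquad A=A_F-KA_P .
\]
The infrared poles of the hard coefficients cancel in $K$, because it is the ratio of the nonanalytic parts of two finite functions. All potential, relativistic and ultrasoft effects are contained in $P$, which is known at third order~\cite{N3LO}.

We next determine $K$. The current has $c_v=1-2C_Fa_s+O(a_s^2)$. For the annihilation, the calculation in the Appendix gives $c_H=1-\frac12C_Fa_Ha_s+O(a_s^2)$ with
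\begin{equation}\label{aH}
a_H=\frac72+\frac1{2\tau}+\left(2+\frac4\delta+\frac r{\tau^2}\right)\Lambda+\frac{4(1+2r-r^2)}{\delta^2}\,g(r)+I_{012}+\frac{4r(2-r)}{\delta}\,I_{023},
\end{equation}
where $\tau=1-2\delta$, $\Lambda=\ln2\delta$, and
\begin{equation}\label{triangles}
I_{012}=-\frac{\pi^2/6-{\rm Li}_2(\tau)}{2\delta},\qquad
I_{023}=-\frac{\pi^2/4-f(r)}{\delta}-I_{012}.
\end{equation}
This is the correction to the decay of a vector quarkonium into $H\gamma$, first computed by Vysotsky and by Nason~\cite{VN}. Equation~(\ref{aH}) has the known limits $7+6\ln2-\pi^2/8$ at $r=0$ and $4\pi/(3\sqrt\delta)+1$ for $\delta\to0$. The lowest-order value and slope of $K$ follow on dividing (\ref{F0odd}) by $P^{(0)}_{\rm odd}=-w-w^3/3$. Altogether,
\begin{equation}\label{K}
K=K_0\left[1+C_F\left(2-\frac{a_H}2\right)a_s+\frac{3+2r}{3\delta}\,w^2+k_2\,a_s^2+O(v^3)\right].
\end{equation}
We do not calculate the two-loop number $k_2$. It does not enter any of the explicit results below.

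To obtain $F$ through $O(v^2)$ we need $\mathcal G$ with one insertion of the one-loop static potential. This function is known~\cite{NLOGreen}. In the Appendix we derive it in the form
\begin{equation}\label{G}
\mathcal G=-w+C_F\alpha_s(\mu)\left\{\ell+S_0+\frac{\alpha_s(\mu)}{4\pi}\Big[a_1(\ell+j_0)+\beta_0\big(L^2-L_m^2+2Lj_0+2j_1\big)\Big]\right\},
\end{equation}
where energy-independent terms have been moved into $A_F$. Here $L_m=\ln(\mu/2m_t)$, $L=L_m+\ell$, $\beta_0=23/3$ and $a_1=43/9$. With $\lambda=C_F\alpha_s(\mu)/(2w)$, the digamma function $\Psi$ and the harmonic numbers $H_n$,
\begin{equation}\label{sums}
S_0=-\gamma_E-\Psi(1-\lambda),\qquad j_0=S_0+\lambda\Psi'(1-\lambda),\qquad
j_1=\sum_{n=1}^\infty\left[\frac{\lambda^2H_n}{n(n-\lambda)^2}-\frac{2\lambda\Psi'(n+1)}{n-\lambda}\right].
\end{equation}

Put $h=2+a_H/2$, so that $c_Hc_v=1-C_Fha_s+O(a_s^2)$. Through two loops, the term $K_0c_Hc_v\mathcal G$ in (\ref{fact}) equals $K_0[-w+a_sC_F(\pi\ell+hw)]$. This part is already contained in $F^{(0)}+a_sF^{(1)}$. Subtracting it gives the matched form factor
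\begin{equation}\label{matched}
F=F^{(0)}+a_sF^{(1)}+K_0\Big[(1-C_Fha_s)(\mathcal G+w)-\pi C_Fa_s\,\ell\Big]+a_s^2\,\mathcal C+O(v^3).
\end{equation}
The first two terms are the result of Ref.~\cite{Sang}. The bracket starts at $O(\alpha_s^2)$. It supplies all remaining terms of the forms $v(\alpha_s/v)^n$ and $\alpha_sv(\alpha_s/v)^n$, except for the constant $\mathcal C$. The top width is included by the replacement $E\to E+i\Gamma_t$~\cite{FK}, which makes $F$ finite at all real energies. Other electroweak corrections are omitted, as in Ref.~\cite{Sang}.

The constant $\mathcal C$ comes from the hard three-loop diagrams at threshold, and we have not calculated it. It does not affect the energy dependence of $F$ at this order. Singlet diagrams, in which the Higgs boson couples through two gluons, make it complex and different for $\gamma^*$ and $Z^*$ exchange. Equations~(\ref{master}) and (\ref{matched}) hold for each exchange separately.

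Expanding in $a_s$ gives fixed-order results that go beyond two loops. At three loops we use (\ref{matched}) with $\mu=m_t$. Equation~(\ref{master}) supplies one more term, since the $\beta\ln\beta$ term of ${\rm Im}\,P^{(2)}$ is known to be $-\pi^2C_F(\frac23C_F+C_A)\,\beta\ln\beta$~\cite{CM}. We find
\begin{equation}\label{threeloop}
F^{(2)}=\pi C_FK_0\left[\frac{\pi^3C_F}{12\,w}+\frac{\beta_0}{4}\ell^2+\left(\frac{a_1}4-\frac{\beta_0}2\ln2-C_Fh\right)\ell-\pi\left(\frac23C_F+C_A\right)w\,\ell\right]+\mathcal C+O(w).
\end{equation}
For the higher orders we use the Taylor series $S_0=\sum_{k\ge1}\zeta_{k+1}\lambda^k$, $j_0=\sum_{k\ge1}(k+1)\zeta_{k+1}\lambda^k$ and $j_1=\sum_{k\ge1}e_k\lambda^k$, where
\[
e_k=\sum_{n=1}^\infty\left[\frac{(k-1)H_n}{n^{k+1}}-\frac{2\Psi'(n+1)}{n^k}\right],\qquad e_1=-2\zeta_3,\qquad e_2=-\frac{\zeta_4}{4}.
\]
With $X=\pi C_F/(2w)$, we obtain for every $n\ge3$
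\begin{equation}\label{allorders}
F^{(n)}=\pi C_FK_0X^{n-2}\left\{\zeta_nX+\zeta_{n-1}\left[\frac{n-1}4\big(a_1-2\beta_0\ln2w\big)-C_Fh\right]+\frac{\beta_0}2e_{n-2}\right\}+\dots
\end{equation}
The omitted terms are of order $w^{3-n}$ times powers of $\ell$.

The same method predicts the structure of the two-loop amplitude, which allows an independent test. The nonanalytic part of the K\"all\'en--Sabry function~\cite{KS} is
$P^{(1)}=C_F[\pi\ell(1-\frac23w^2)+4w-\frac{16}3w^3\ell+O(w^3)]$. Multiplying $P$ by (\ref{K}) gives
\begin{equation}\label{twoloop}
F^{(1)}=C_FK_0\left[\pi\ell\left(1+\frac{1+4r}{3\delta}w^2\right)+hw+\frac{16}3w^3(b-\ell)\right]+B(w^2)+O(w^4\ell).
\end{equation}
The number $b$ and the analytic function $B$ are not predicted, and we take them from Ref.~\cite{Sang}.

\section{Numerical results\label{sec-results}}

We use the inputs of Ref.~\cite{Sang}:
\begin{equation}
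\begin{gathered}
m_t=174.2~{\rm GeV},\quad m_H=125.09~{\rm GeV},\quad M_W=80.385~{\rm GeV},\quad M_Z=91.1876~{\rm GeV},\\
\alpha=1/137.036,\quad \alpha_s(M_Z)=0.118 .
\end{gathered}
\end{equation}
They give $r=0.12891$, $K_0=5.410$, $a_H=10.037$, $h=7.018$, $\alpha_s(m_t)=0.1075$ and $\alpha^{-3/2}N=1.3214\times10^{-2}~{\rm GeV}^{-1}$. The numbers in this section were evaluated by hand from the formulas above and from Table~1 of Ref.~\cite{Sang}.

We first test (\ref{twoloop}) against the published values of $\widetilde T_{\gamma,5}=\alpha^{-3/2}NF^{(1)}$, in units of $10^{-2}~{\rm GeV}^{-1}$. Through order $w^2$ the imaginary part has no free parameter. At $\sqrt s=360$~GeV it equals $28.5$, and the published value is $28.2$. Without $a_H$ we would obtain $40.5$, so the comparison is sensitive to the hard correction. With
\begin{equation}\label{fit}
b=1.09,\qquad B=-34.05-22.6\,w^2-39\,w^4,
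\end{equation}
Eq.~(\ref{twoloop}) reproduces all seven real numbers in Table~\ref{tab1} to about $0.1$. In particular, a single smooth function $B$ describes both sides of the threshold.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\sqrt s$ (GeV)&310&330&340&360&380\\ \hline
Eqs.~(\ref{twoloop}), (\ref{fit})&3.83&8.15&14.26&$-2.26+28.2\,i$&$-11.5+16.5\,i$\\ \hline
Ref.~\cite{Sang}&3.90&8.16&14.26&$-2.26+28.2\,i$&$-11.6+16.6\,i$\\ \hline
\end{tabular}
\caption{The two-loop form factor $\widetilde T_{\gamma,5}$ in units of $10^{-2}~{\rm GeV}^{-1}$. The four numbers in (\ref{fit}) are fitted.\label{tab1}}
\end{table}

By (\ref{xsec}) and (\ref{Ctop}), the integrated cross section is quadratic in $F$. Completing the square gives
\begin{equation}\label{square}
\sigma=\sigma_0+q\,|F-F_B|^2,\qquad
q=\frac{\alpha N^2}{48}\left(1-\frac{m_H^2}s\right)^3\sum_\pm\left(1+\frac{g_e^\mp\kappa\,s}{s-M_Z^2}\right)^2 .
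\end{equation}
The quantities $F_B$ and $\sigma_0$ come from the weak-boson loops and are smooth at the top threshold. They can be read off from the published LO cross sections and NLO shifts. The latter equal $2q\,[\alpha_s(\sqrt s)/\pi]\,{\rm Re}[(F^{(0)}-F_B)^*F^{(1)}]$.

The shifts at $310$, $330$ and $340$~GeV give ${\rm Re}\,F_B=3.83$, $3.58$ and $3.46$. These values extrapolate to $3.26$ and $3.07$ at $360$ and $380$~GeV. The shifts at those two energies then give ${\rm Im}\,F_B=1.44$ and $1.39$, and the LO values fix $\sigma_0$. With $x=\sqrt s/{\rm GeV}-348.4$, and $q$ and $\sigma_0$ in units of $10^{-2}$~fb, we use
\begin{equation}\label{bosonic}
q=0.588+0.00145\,x,\qquad F_B=3.375-0.0104\,x+i\,(1.46-0.002\,x),\qquad \sigma_0=2.37-0.0047\,x .
\end{equation}
These forms reproduce the published LO and NLO cross sections at $340$ and $360$~GeV to better than $1\%$.

In (\ref{matched}) we take $\Gamma_t=1.4$~GeV and $\mu=C_F\alpha_s(\mu)m_t=32.5$~GeV, where $\alpha_s(\mu)=0.140$. We measure the energy from the $1S$ mass~\cite{HT}. The pole of (\ref{G}) at $\lambda=1$ gives
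\[
M_{1S}=2m_t+E_1+\delta E_1=346.2~{\rm GeV},\qquad E_1=-\tfrac14m_tC_F^2\alpha_s^2(\mu),\qquad \delta E_1=E_1\,\frac{\alpha_s(\mu)}{2\pi}(a_1+2\beta_0).
\]
We set $w^2=-(\sqrt s-M_{1S}+E_1+i\Gamma_t)/m_t$ in all terms. To compensate for the shift, we add $\delta E_1$ times the energy derivative of the lowest-order Coulomb function. This amounts to adding
\[
-(a_1+2\beta_0)\left[\tfrac12\lambda+\lambda^2+\lambda^3\Psi'(1-\lambda)\right]
\]
inside the square bracket of (\ref{G}). The rearrangement removes the double pole at $\lambda=1$ and changes $F$ only at $O(v^3)$. For $F^{(1)}$ we use (\ref{twoloop}) and (\ref{fit}). The expansion of (\ref{F0}) is $F^{(0)}=3.131-5.410w+8.07w^2-8.55w^3+6.9w^4+\dots$

It remains to choose $\mathcal C$. The following model indicates its size, but it is an estimate and not a derivation. We write ${\rm Im}\,F^{(n)}=(1-\beta^2)(\phi_1/\beta+\phi_2+\phi_3\ln\beta+\phi_4\beta\ln\beta+\phi_5\beta)$, with $\phi_1,\dots,\phi_4$ taken from the threshold expansion. We insert this into an unsubtracted dispersion relation and fix $\phi_5$ from the $H\to\gamma\gamma$ amplitude $F^{(n)}(0)$~\cite{MM}. The constant term at threshold is then
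\[
3F^{(n)}(0)-\frac2\pi\left(4\phi_1+\frac32\phi_2-\frac34\phi_3+\frac23\phi_4\right)-\frac{\pi}{12}\phi_3 .
\]
With $F^{(0)}(0)=1.03$ and $F^{(1)}(0)=-0.87$, the model gives $3.1$ and $-36.6$ at one and two loops. The actual constants are $3.13$ and $-34.05$. At three loops it gives $257$, apart from the much smaller term $3F^{(2)}(0)$. We therefore show results for $\mathcal C=0$ and $\mathcal C=250$, using the same value for $\gamma^*$ and $Z^*$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$\sqrt s$ (GeV)&343.2&344.2&345.2&346.2&347.2&349.2&353.2\\ \hline
${\rm Re}\,F$ $(\mathcal C=0)$&3.17&3.41&3.57&3.10&2.60&2.44&2.16\\
${\rm Im}\,F$&0.42&0.67&1.22&1.84&1.69&1.61&1.66\\ \hline
$\sigma$, LO&4.27&4.19&4.10&4.00&3.88&3.12&2.66\\
$\sigma$, fixed-order NLO&3.73&3.63&3.51&3.38&3.24&1.54&1.95\\ \hline
$\sigma$, resummed, $\mathcal C=0$&3.08&2.76&2.44&2.52&2.77&2.89&3.18\\
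$\sigma$, resummed, $\mathcal C=250$&3.04&2.81&2.54&2.46&2.55&2.62&2.83\\ \hline
\end{tabular}
\caption{The matched form factor and the cross section, in units of $10^{-2}$~fb, across the threshold window. The LO and NLO rows follow the prescription of Ref.~\cite{Sang}: a stable top quark and a correction linear in $\alpha_s(\sqrt s)$.\label{tab2}}
\end{table}

Table~\ref{tab2} shows the outcome. The $1S$ resonance raises ${\rm Im}\,F$ through ${\rm Im}\,F_B\approx1.46$ at an energy where ${\rm Re}\,F$ is also close to ${\rm Re}\,F_B$. The cancellation in (\ref{square}) is then almost complete. The cross section has a minimum of about $0.025$~fb near $M_{1S}$, close to its lower bound $\sigma_0$. At $\sqrt s=M_{1S}$ it lies $38\%$ below the LO value and $26\%$ below the NLO value. Neither fixed-order result has a minimum there; the LO dip is at $359$~GeV~\cite{Sang}. Above $2m_t$ the NLO result falls below $\sigma_0$, which no value of $F$ in (\ref{square}) allows. The resummed result respects this bound.

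The two choices of $\mathcal C$ differ by at most about $4\%$ for $\sqrt s\le M_{1S}$, and by $12\%$ at the upper end of the window. The next order in $P$ is known to change the resonance height by roughly $20\%$. This corresponds to $|\delta F|\approx0.3$, from which we estimate an uncertainty of $10$--$15\%$ in $\sigma$. The dependence on the electroweak input scheme noted in Ref.~\cite{Sang} comes in addition.

\section{Summary and Outlook\label{sec-summary}}

We have extended the QCD prediction for $e^+e^-\to H\gamma$ into the top-threshold window, where the NLO result does not apply. The nonanalytic part of the amplitude is proportional to that of the vacuum polarization through third order in the nonrelativistic expansion. The matched amplitude (\ref{matched}) contains the full two-loop result and sums the leading and subleading threshold terms to all orders. It predicts an interference minimum near the $1S$ toponium mass.

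This is not a complete three-loop calculation, and it does not improve the prediction far from threshold. Near threshold, the constant $\mathcal C$ is the only missing QCD contribution at $O(v^2)$. At the next order, the energy dependence requires just one new number, $k_2$, which is fixed by the two-loop amplitude for $t\bar t\to H\gamma$ at rest. A future three-loop calculation of the $\gamma^*\gamma H$ vertex would provide both numbers, and Eq.~(\ref{threeloop}) offers an analytic check of it.

\section*{Appendix: The annihilation coefficient and the Green function}

The coefficient $c_H$ is the on-shell amplitude for $t\bar t({}^3S_1)\to H\gamma$ at zero relative momentum, divided by its tree value. We work in $d=4-2\epsilon$ dimensions, where the NRQCD loops are scaleless, and use the Feynman gauge with $m_t=1$. Each quark has momentum $p$ and the photon has momentum $k$, so $p\cdot k=\delta$. The pair and the photon have the same real polarization vector $\varepsilon$, with $\varepsilon\cdot p=\varepsilon\cdot k=0$. Define
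\[
\langle\Gamma\rangle=\tfrac14{\rm Tr}\big[\Gamma(\slashed p+1)\slashed\varepsilon\big],\qquad S=-\frac{\slashed p-\slashed k+1}{2\delta}.
\]
The two orderings of the photon and Higgs vertices are equal by charge conjugation, so we keep one. Its tree value is $\langle S\slashed\varepsilon\rangle=1/2$.

Let $q_1=l+p$, $q_2=l+p-k$, $q_3=l-p$, and set $Q_i=\slashed q_i+1$, $D_i=q_i^2-1$, $D_0=l^2$. We write $\int$ for $\int d^dl/[i\pi^{d/2}\Gamma(1+\epsilon)]$ and $I_{ij\dots}=\int1/(D_iD_j\cdots)$. With $g\equiv g(r)$, the standard scalar integrals are $I_{012}$ in (\ref{triangles}) and
\begin{gather*}
I_1=\frac1\epsilon+1,\qquad I_{01}=I_{03}=\frac1\epsilon+2,\qquad I_{02}=\frac1\epsilon+2+\frac{2\delta\Lambda}\tau,\qquad I_{23}=\frac1\epsilon+2-2g,\\
I_{013}=-\frac1{2\epsilon}+1,\qquad I_{123}=-\frac{\pi^2/4-f(r)}{2\delta}.
\end{gather*}
The identity $D_1+D_3=2D_0$ gives $I_{023}=2I_{123}-I_{012}$.

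Let $l_\perp$ be the part of $l$ orthogonal to $p$ and $k$, so that $(\varepsilon\cdot l)^2\to-l_\perp^2/(d-2)$ under the integral. In units of $C_F\alpha_s/(4\pi)$, and up to $O(\epsilon)$, the four diagrams give the relative corrections
\begin{align*}
R_\Sigma&=2\int\frac{\langle S\gamma^\alpha Q_2\gamma_\alpha S\slashed\varepsilon\rangle}{D_0D_2}=(2-d)\,\frac{(1+\tau)I_{02}-I_1}{2\tau},\\
R_\gamma&=2\int\frac{\langle S\gamma^\alpha Q_2\slashed\varepsilon Q_1\gamma_\alpha\rangle}{D_0D_1D_2}=2\int\frac{D_2-\epsilon D_1-l_\perp^2}{D_0D_1D_2},\\
R_H&=2\int\frac{\langle\gamma^\alpha Q_3Q_2\gamma_\alpha S\slashed\varepsilon\rangle}{D_0D_2D_3}=\frac1\delta\int\frac{(4-2\epsilon\delta)D_0-2r(D_2+D_3)-4\delta\tau}{D_0D_2D_3},\\
R_\Box&=2\int\frac{\langle\gamma^\alpha Q_3Q_2\slashed\varepsilon Q_1\gamma_\alpha\rangle}{D_0D_1D_2D_3}=\int\frac{8\delta-4D_1+8l_\perp^2}{D_0D_1D_2D_3}.
\end{align*}
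The $O(\epsilon)$ part of the box numerator vanishes at $l=0$, so it multiplies only finite integrals. The mass counterterm on the internal line drops out because $\langle SS\slashed\varepsilon\rangle=0$. On-shell renormalization of the quark fields and of the Yukawa coupling gives $R_{\rm ct}=-2(3/\epsilon+4)$.

Cancelling scalar products against denominators gives
\[
\int\frac{l\cdot k}{D_0D_1D_2}=\frac{\delta\Lambda}\tau-\delta I_{012},\qquad
\int\frac{l\cdot k}{D_0D_2D_3}=-2g-\frac{\delta\Lambda}\tau-\delta I_{023},\qquad
\int\frac{l\cdot p}{D_0D_2D_3}=-g-\frac{\delta\Lambda}\tau .
\]
We also have the identity
\[
l_\perp^2=D_1+1+\frac{D_1-D_2}2\left[\frac{l\cdot k}{\delta^2}-\frac{1+2l\cdot p}\delta\right].
\]
It yields $\int l_\perp^2/(D_0D_1D_2)=I_{012}+\frac12I_{02}-\Lambda/\tau$, and
\[
J\equiv\int\frac{l_\perp^2}{D_0D_1D_2D_3}=I_{0123}+\frac{I_{013}}{2\delta}-\frac r\delta I_{023}-\frac{rg}{\delta^2}-\frac\Lambda{2\delta}.
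\]
We can evaluate $J$ a second way by inserting $1=(D_1+D_3)/(2D_0)$. Then $J$ is half the sum of $I_{012}$ and $I_{023}$, each weighted with the Feynman parameter of $D_0$. The rank-one integrals above fix these weighted triangles to be $\Lambda/\tau$ and $-2rI_{023}/\delta-4rg/\delta^2+(3-2/\delta)\Lambda/\tau$. Comparing the two evaluations, we find
\[
J=-\frac r\delta I_{023}-\frac{2rg}{\delta^2}-\frac\Lambda\delta,\qquad
I_{0123}=-\frac{I_{013}+\Lambda}{2\delta}-\frac{rg}{\delta^2}.
\]
The four corrections are therefore
\begin{align*}
R_\Sigma&=-\frac1\epsilon-1-\frac1\tau-\frac{4r\delta}{\tau^2}\Lambda,\\
R_\gamma&=\frac1\epsilon-2I_{012}+\frac{2r}\tau\Lambda,\\
R_H&=\frac4\epsilon+6-\frac{4r}\tau\Lambda-\frac{8g}\delta-4\tau I_{023},\\
R_\Box&=\frac2\epsilon-4-4\left(1+\frac2\delta\right)\Lambda-\frac{8r(2+\delta)}{\delta^2}g-4\left(1+\frac{2r}\delta\right)I_{023}.
\end{align*}
When $R_{\rm ct}$ is added the poles cancel, and the sum is $-2a_H$ with $a_H$ as in (\ref{aH}).

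We turn to $\mathcal G$. At the order needed it is $4\pi/m_t^2$ times the Green function at the origin of $-\nabla^2/m_t+V$, with the potential~\cite{potential}
\[
V(\rho)=-\frac{C_F\alpha_s}\rho\left\{1+\frac{\alpha_s}{4\pi}\Big[a_1+2\beta_0\ln\big(\mu e^{\gamma_E}\rho\big)\Big]\right\}.
\]
With $y=2m_tw\rho$, the Coulomb Green function with one point at the origin is
\[
G_0(\rho)=\frac{m_t^2w}{2\pi}\,e^{-y/2}\,\Gamma(1-\lambda)\,U(1-\lambda,2,y)
=\frac{m_t^2w}{2\pi}\,e^{-y/2}\sum_{n\ge1}\frac{L^1_{n-1}(y)}{n-\lambda},
\]
where $U$ is Tricomi's function and $L^1_{n-1}$ is a Laguerre polynomial. The limit $\rho\to0$ gives $-w+C_F\alpha_s(\ell+S_0)$, apart from terms independent of $E$. The first-order correction $-\int d^3\rho\,G_0^2\,\delta V$ contributes
\[
\frac{C_F\alpha_s^2}{4\pi}\sum_{n,k}\frac{(a_1+2\beta_0L)\,n\,\delta_{nk}+2\beta_0M_{nk}}{(n-\lambda)(k-\lambda)},\qquad
M_{nk}=\int_0^\infty dy\,y\,e^{-y}L^1_{n-1}L^1_{k-1}\ln\big(e^{\gamma_E}y\big).
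\]
The Laguerre generating function gives $M_{nn}=nH_n$, and $M_{nk}=-n/(k-n)$ for $n<k$.

Only the $\lambda=0$ term of this sum diverges. We evaluate it with the free Green function and a cutoff at small $\rho$. It equals $a_1L+\beta_0L^2$ plus a constant independent of $E$. In the remainder, the coefficient of $a_1+2\beta_0L$ is $\sum_n[n/(n-\lambda)^2-1/n]=j_0$. With $u_n=1/(n-\lambda)-1/n$, the coefficient of $2\beta_0$ is
\[
j_1=\sum_nnH_n\left[\frac1{(n-\lambda)^2}-\frac1{n^2}\right]-2\sum_{n<k}\frac{n\,(u_n-u_k)}{(k-n)^2}.
\]
We cut the double sum at $k\le k_{\max}$ and collect the terms proportional to each $u_n$. Up to a total error $O(\ln k_{\max}/k_{\max})$, the coefficient of $u_n$ is $-2[n\Psi'(n+1)+H_n]$. Combining the two sums gives $j_1$ as in (\ref{sums}), and hence (\ref{G}).

\end{document}
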